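\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Osh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
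\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\def\bw#1{{\textstyle\bigwedge^{#1}}}

\title{Secant varieties of $\PP^2\times\PP^n$ embedded by $\Osh(1,2)$ up to border rank nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ideal of the $r$th secant variety of $\PP^2\times\PP^{n-1}$ embedded by $\Osh(1,2)$ for every $n$ and every $r\le 9$. For $r=7,8,9$, the known equations of degree $r+1$ must be supplemented by Pfaffians of degree $2r+1$ of an explicit $5n\times 5n$ matrix. We decompose the new minimal generators into Schur modules. The bound on $r$ is optimal: for every $r\ge 10$ and $n\ge r-2$, the rank conditions from all linear flattenings together fail to define the secant variety, even as a set.
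\end{abstract}
\maketitle

\section{Introduction}

Let $U$ and $V$ be complex vector spaces with $\dim U=3$ and $\dim V=n$. In a basis $e_1,e_2,e_3$ of $U^*$, a tensor $x\in U^*\otimes S^2V^*$ takes the form $x=\sum e_i\otimes A_i$ with symmetric $n\times n$ matrices $A_i$. Let $\sigma_r(V)$ be the closure of the set of sums of $r$ tensors $p\otimes w^2$, where $p\in U^*$ and $w\in V^*$. It is the cone over the $r$th secant variety of $X=\PP^2\times\PP^{n-1}$ embedded by $\Osh(1,2)$. The least $r$ with $x\in\sigma_r(V)$ is the \defi{partially symmetric border rank} of $x$.

Building on work of Strassen \cite{strassen} and Ottaviani \cite{ott}, Cartwright, Erman and Oeding \cite[Thm.~1.1]{ceo} proved that for $r\le5$ the ideal of $\sigma_r(V)$ is generated by minors of the first, and Pfaffians of the second, of the matrices
\begin{equation}\label{eq:old}
\begin{pmatrix}A_1&A_2&A_3\end{pmatrix},
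\qquad
\begin{pmatrix}0&A_3&-A_2\\-A_3&0&A_1\\A_2&-A_1&0\end{pmatrix}.
\end{equation}
They left the case $r=6$ open and showed by a dimension count that further equations are needed for $r=7$. We find the missing equations. They come from the skew-symmetric matrix
\begin{equation}\label{eq:new}
\begin{pmatrix}
0&-A_3&A_2&0&-A_1\\
A_3&0&-A_1&A_2&0\\
-A_2&A_1&0&-A_3&A_3\\
0&-A_2&A_3&0&0\\
A_1&0&-A_3&0&0
\end{pmatrix}.
\end{equation}

\begin{thm}\label{thm:intro}
For every $r\le9$ and every $n$, the prime ideal of $\sigma_r(V)$ is generated by
\begin{enumerate}
\item the minors of size $r+1$ of the first matrix in \eqref{eq:old},
\item the principal Pfaffians of size $2r+2$ of the second matrix in \eqref{eq:old}, and
\item the $\GL(U)$-translates of the principal Pfaffians of size $4r+2$ of \eqref{eq:new}.
\end{enumerate}
The third family is needed exactly when $r\ge7$ and $n\ge r-1$.
\end{thm}

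For instance, the seventh secant variety of $\PP^2\times\PP^5$, which is the counterexample in \cite{ceo}, needs just one more generator. It is the Pfaffian of the $30\times30$ matrix \eqref{eq:new}, of degree $15$. Theorem~\ref{thm:main} lists the new minimal generators in all cases. We know of no earlier description of the ideal in any case where the first two families are insufficient.

It is natural to hope that further matrices will take care of every $r$. By a \defi{linear flattening} we mean any linear map $\Phi$ from $U^*\otimes S^2V^*$ to a space of matrices, with no assumption of equivariance. If $\rho(\Phi)$ is the maximal rank of the matrices $\Phi(p\otimes w^2)$, then $\rank\Phi(x)\le r\rho(\Phi)$ on $\sigma_r(V)$. The three families above express such conditions, with $\rho=1,2,4$. Our second result shows that this hope fails for every $r$ not covered by Theorem~\ref{thm:intro}.

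\begin{thm}\label{thm:barrier}
Let $r\ge10$ and $n\ge r-2$. There is a tensor $x\notin\sigma_r(V)$ such that $\rank\Phi(x)\le r\rho(\Phi)$ for every linear flattening $\Phi$.
\end{thm}

Thus linear flattenings define $\sigma_r(V)$ for all $n$ if and only if $r\le9$. We do not determine the ideal for $r\ge10$. Linear flattenings are known to be unable to separate secant varieties from cactus varieties \cite{gal,buc}; see \cite{domi} for nonlinear constructions that can. This does not account for Theorem~\ref{thm:barrier}, since Gorenstein schemes of length at most $13$ are smoothable \cite{cjn}, so that the two varieties agree for $r\le13$.

The matrix \eqref{eq:new} is a blow-up, in the sense of Derksen and Makam \cite{dm}, of a net of skew-symmetric $5\times5$ matrices, and it is related to the Young flattenings of \cite{lo}. The geometry behind it is due to Barth \cite{barth} and Ottaviani \cite{ott}. For $n=r-1$, a general solution of the second family of equations defines a rank two bundle $E$ on $\PP^2$, and the secant variety corresponds to the condition $H^0(E(1))\ne0$. The complex \eqref{eq:monad} below comes from their monads.

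As in \cite{ceo}, the proof of Theorem~\ref{thm:intro} uses subspace varieties to reduce to $n=r$. In that case we show that the old equations suffice away from a subspace variety. A computation of weights in local cohomology then restricts the Schur modules that can occur among the missing equations. This step borrows the use of inexact complexes from \cite{glp} and the weight estimates along strata from \cite{tel}. The remaining modules are controlled by determinantal complexes over the Pfaffian locus for $n=r-1$. Theorem~\ref{thm:barrier} is proved by restricting flattenings to a curve of genus three.

We introduce the equations in \S\ref{sec:flat} and study the complement of the subspace variety in \S\ref{sec:sub}. The case $n=r-1$ occupies \S\ref{sec:r-1}. Theorem~\ref{thm:intro} is proved in \S\ref{sec:main} and Theorem~\ref{thm:barrier} in \S\ref{sec:barrier}.

\section{Skew flattenings of partially symmetric $3$-tensors}\label{sec:flat}

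We write $T(V)=U^*\otimes S^2V^*$ and $S(V)=S^\bullet(U\otimes S^2V)$, and we regard $x\in T(V)$ as a symmetric bilinear map $V\times V\to U^*$. Let $[\ ,\ ,\ ]$ be the volume form on $U^*$ with $[e_1,e_2,e_3]=1$. The first matrix in \eqref{eq:old} is the transpose of $\psi_{0,x}\colon V\to U^*\otimes V^*$, $v\mapsto x(v,\cdot)$. The second represents the skew form on $U^*\otimes V$ given by
\[
\psi_{1,x}(p\otimes v,\,p'\otimes v')=[p,p',x(v,v')].
\]
Following \cite{ceo}, we denote their ranks by $\kappa_0(x)$ and $\kappa_1(x)$. The map $x\mapsto\psi_{1,x}$ identifies $T(V)$ with the first summand of
\[
\bw2(U\otimes V^*)=(\bw2U\otimes S^2V^*)\oplus(S^2U\otimes\bw2V^*).
\]
This summand consists of the skew forms for which every subspace $p\otimes V$ is isotropic.

Let $q$ be a nondegenerate symmetric bilinear form on $U^*$, with inverse $\check q\in S^2U^*$. Define a skew form on $S^2U^*\otimes V$ by
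\[
\varphi_{q,x}(p^2\otimes v,\,p'^2\otimes v')=q(p,p')\,[p,p',x(v,v')].
\]
Computing in an orthonormal basis gives $\varphi_{q,x}(\check q\otimes v,p'^2\otimes v')=[p',p',x(v,v')]=0$. So $\varphi_{q,x}$ descends to $(S^2U^*/\check q)\otimes V$. If the $e_i$ are orthonormal, its matrix in the basis $2e_2e_3$, $2e_3e_1$, $2e_1e_2$, $e_1^2$, $e_2^2$ is \eqref{eq:new}. Varying $q$ amounts to acting by $\GL(U)$.

\begin{defn}
Let $\Sigma_r(V)\subseteq T(V)$ be the subscheme defined by the Pfaffians of size $2r+2$ of $\psi_{1,x}$. Let $I^\kappa_r(V)$ be the ideal generated by these Pfaffians and the minors of size $r+1$ of $\psi_{0,x}$. Let $I_r(V)$ be generated by $I^\kappa_r(V)$ and the Pfaffians of size $4r+2$ of all the forms $\varphi_{q,x}$.
\end{defn}

\begin{lemma}\label{lem:vanish}
If $x\in T(V)$ has border rank at most $r$ in $U^*\otimes V^*\otimes V^*$, then $I_r(V)$ vanishes at $x$. In particular, $I_r(V)$ vanishes on $\sigma_r(V)$.
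\end{lemma}

\begin{proof}
Each of our matrices has the form $\sum\Lambda_i\otimes A_i$, which makes sense for nonsymmetric $A_i$ as well. On a tensor of rank one, its rank is that of a linear combination of the $\Lambda_i$. This combination is a row vector, a skew matrix of size $3$, or a skew matrix of size $5$, so its rank is at most $1$, $2$ or $4$. The lemma follows by subadditivity and semicontinuity of rank.
\end{proof}

We will use the following facts about generic Pfaffians. Let $N$ be a vector space of dimension $2r+k$ with $k\ge0$, and let $P(N)$ be the quotient of $S^\bullet(\bw2N)$ by the Pfaffians of size $2r+2$.

\smallskip
(P1) The ring $P(N)$ is a Gorenstein domain of codimension $\binom k2$ \cite{kl}. Hence every component of a linear section has codimension at most $\binom k2$ in the linear space. On any open set where equality holds, the section is Cohen--Macaulay and is resolved by the restriction of the minimal resolution of $P(N)$.

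(P2) For $k\ge1$, the terms of this resolution are generated by polynomial representations $E_i$ of $\GL(N)$, and the last one is $(\det N)^{k-1}$ \cite{jpw}, \cite[\S6.4]{weyman}. Since the resolution is self-dual, each coordinate of each weight of $E_i$ lies between $0$ and $k-1$.

(P3) Let $(W,\omega)$ be a symplectic space of dimension $2r$. By the fundamental theorems of invariant theory, $\alpha\mapsto\alpha^*\omega$ identifies $P(N)$ with $\CC[\Hom(N,W)]^{\Sp(W)}$, and the module of $W$-valued covariants is generated by the maps $\alpha\mapsto\alpha(\nu)$ for $\nu\in N$.

(P4) If $k\ge3$, then the module of covariants $(\CC[\Hom(N,W)]\otimes Y)^{\Sp(W)}$ is a maximal Cohen--Macaulay $P(N)$-module whenever $Y$ is a direct sum of summands of $W$ and $W\otimes W$.
\smallskip

The last fact is a case of Van den Bergh's theorem \cite{vdb}; see also \cite[\S4.4]{svdb}. That theorem concerns a representation of a connected reductive group having a stable point. It says that the covariants of type $Y$, for $Y$ irreducible, form a Cohen--Macaulay module if the highest weight of $Y^*$ plus the sum of the positive roots can be written as $\sum a_i\beta_i$ with $-1<a_i\le0$. Here the $\beta_i$ are the weights of the linear coordinate functions. In our case any surjective $\alpha$ is stable, and the sums $\sum a_i\beta_i$ fill the open cube $(-2r-k,2r+k)^r$. The sum of the positive roots is $(2r,2r-2,\dots,2)$, and the highest weights in question have entries at most $2$.

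\section{Subspace varieties and concise tensors}\label{sec:sub}

The \defi{subspace variety} $\Sub_m\subseteq T(V)$ is the locus $\kappa_0\le m$. Counting the choices of the kernel of $\psi_{0,x}$ gives
\begin{equation}\label{eq:sub}
\codim\Sub_{n-j}=2j(n-j)+3\binom{j+1}2 .
\end{equation}
A tensor is \defi{concise} if $\kappa_0(x)=n$, that is, if the $A_i$ have no common kernel. We use the same word for pencils of symmetric matrices.

\begin{prop}\label{prop:concise}
Let $n\le9$ and $n\le r\le 3n/2$, and set $k=3n-2r$. The open subscheme of concise tensors in $\Sigma_r(V)$ is integral, of codimension $\binom k2$ in $T(V)$. If $n=r$, it is a dense open subscheme of $\sigma_r(V)$.
\end{prop}

The proof rests on two dimension counts.

\begin{lemma}\label{lem:nopencil}
For $n\le9$, the concise tensors whose net $\langle A_1,A_2,A_3\rangle$ contains no concise pencil form a set of codimension greater than $\binom n2$.
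\end{lemma}

\begin{proof}
For such an $x$ and every nonzero $p\in U^*$, the equation $x(\xi,\cdot)=p\otimes w$ has a nonzero solution $(\xi,w)\in V\oplus V^*$. So there is a nonzero solution $(\xi(p),w(p))$ that is polynomial in $p$, and $w\ne0$ by conciseness. The symmetry of $x$ gives
\[
\langle w(p),\xi(p')\rangle\,p=\langle w(p'),\xi(p)\rangle\,p',
\]
so both coefficients vanish identically.

Let $s\ge1$ be the dimension of the span of the vectors $w(p)$, and let $V_2\subset V$ be the annihilator of this span. Then $\xi(p)\in V_2$ and $x(\xi(p),V_2)=0$ for all $p$. The coordinates of $w$ span an $s$-dimensional space of polynomials in $p_1,p_2,p_3$. Choose a basis $w_1,\dots,w_s$ of it with increasing leading monomials, where $p_1>p_2>p_3$. The products $p_3w_1,\dots,p_3w_s,p_2w_s,p_1w_s$ are linearly independent. Hence the tensors $p\otimes w(p)$, and so the vectors $\xi(p)$, span a space of dimension at least $s+2$.

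We obtain a flag $V_1\subseteq V_2\subset V$ with $\dim V_1=s+2$, $\dim V_2=n-s$ and $x(V_1,V_2)=0$. Put $m=n-2s-2\ge0$. A given flag imposes $3\binom{s+3}2+3(s+2)m$ conditions on $x$, and the flags depend on $(s+2)m+s(s+2)+sm$ parameters. The codimension is therefore at least
\[
\tfrac12(s+2)(s+9)+(s+4)m.
\]
For $s=1,2,3$ this equals $5n-5$, $6n-14$, $7n-26$. Each exceeds $\binom n2$ for $2s+2\le n\le9$.
\end{proof}

For $n=r$ and invertible $A_1$, the next lemma concerns the variety of commuting symmetric matrices, which is treated in \cite{bpv}.

\begin{lemma}\label{lem:pencil}
Under the hypotheses of Proposition~\ref{prop:concise}, the open subscheme of $\Sigma_r(V)$ on which the pencil $(A_1,A_2)$ is concise is irreducible and generically reduced, of codimension $\binom k2$. If $n=r$, its general point is a triple of simultaneously diagonalizable forms.
\end{lemma}

\begin{proof}
Fix a concise pencil. The map $V\oplus V\to V^*$, $(\xi_1,\xi_2)\mapsto A_1\xi_2-A_2\xi_1$, is surjective, so its kernel $K$ has dimension $n$. Let $\theta\colon S^2V^*\to\bw2K^*$ send $A_3$ to the restriction of $\left(\begin{smallmatrix}0&A_3\\-A_3&0\end{smallmatrix}\right)$ to $K$. The form $\psi_{1,x}$ is the orthogonal sum of $\theta(A_3)$ and a nondegenerate form of rank $2n$, and this holds locally in families. Thus $\Sigma_r(V)$ is defined here by the Pfaffians expressing $\rank\theta(A_3)\le n-k$. Its fiber over the pencil has codimension at least $\binom k2-\gamma$, where $\gamma=\dim\coker\theta$.

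We compare $\gamma$ with the codimension $\nu$ of the $\GL(V)$-orbit of the pencil. On $\PP^1$, consider the complex
\[
G=\big[V\otimes\Osh(-1)\xrightarrow{\,tA_1-sA_2\,}V^*\otimes\Osh\big]
\]
in degrees $-1$ and $0$, and put $H_i=H^0(\Osh(i))$. The normal space to the orbit is
\[
\coker(V\otimes V^*\to S^2V^*\otimes H_1)=\HH^0\big((S^2G)(1)\big).
\]
Moreover $K^*=(V^*\otimes H_1)/V$, and $\theta$ is induced by the inclusion of $S^2V^*\otimes\bw2H_1$ in $\bw2(V^*\otimes H_1)$. Therefore
\[
\coker\theta=\coker(V\otimes V^*\otimes H_1\to\bw2V^*\otimes H_2)=\HH^0\big((\bw2G)(2)\big).
\]

Write $\cH^0(G)=\cP\oplus\cT$, where $\cP=\bigoplus_{i=1}^c\Osh(\epsilon_i)$ and $\cT$ is torsion of length $d$. By symmetry $\cH^{-1}(G)=\cP^*(-1)$. Conciseness gives $\epsilon_i\ge1$, and Euler characteristics give $n=d+\sum(2\epsilon_i+1)$. In particular $c\le3$. On a smooth curve, $G$ is quasi-isomorphic to the sum of its shifted cohomology sheaves. So for both $S^2G$ and $\bw2G$, the sheaf $\cH^{-1}$ is the sum of $\cP\otimes\cP^*(-1)$ and a torsion sheaf. Since $\dim\HH^0=h^0(\cH^0)+h^1(\cH^{-1})$ and $h^1(\cP\otimes\cP^*(1))\le h^1(\cP\otimes\cP^*)$, we find
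\begin{align*}
\gamma-\nu&\le h^0\big(\bw2(\cP\oplus\cT)(2)\big)-h^0\big(S^2(\cP\oplus\cT)(1)\big)\\
&=\sum_{i<j}(\epsilon_i+\epsilon_j+3)-\sum_{i\le j}(\epsilon_i+\epsilon_j+2)-d
\ \le\ \binom c2-4c-d.
\end{align*}

By Kronecker's classification, the congruence class of a symmetric pencil is determined by its minimal indices and elementary divisors \cite[Ch.~XII, \S6]{gant}, that is, by $\cP$ and $\cT$. The concise pencils thus fall into finitely many families, each of codimension at least $\nu-d'$, where $d'\le d$ is the number of points in the support of $\cT$. The part of $\Sigma_r(V)$ over such a family has codimension at least
\[
\binom k2+4c-\binom c2+d-d'.
\]
This exceeds $\binom k2$ unless $c=0$ and $d'=d=n$. By (P1), every component therefore has its generic point over the open set of pencils whose determinant has $n$ distinct roots. There $\bw2\cT=0$, so $\theta$ is surjective. Over this open set $\Sigma_r(V)$ is a fiber bundle whose fiber is the product of $\CC^n$ and a generic Pfaffian variety, and the first claim follows.

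If $n=r$, the fiber is the $n$-dimensional space $\ker\theta$. In a basis diagonalizing the pencil, this is the space of diagonal matrices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concise}]
Each component of the concise locus is $\GL(U)$-stable and has codimension at most $\binom k2\le\binom n2$. By Lemma~\ref{lem:nopencil}, it meets the open set of Lemma~\ref{lem:pencil}. So the concise locus is irreducible and generically reduced, of codimension $\binom k2$. It is Cohen--Macaulay by (P1), hence reduced. The last claim follows from Lemmas~\ref{lem:pencil} and~\ref{lem:vanish}.
\end{proof}

We can now bound the shapes of the missing equations.

\begin{prop}\label{prop:weights}
Let $6\le n=r\le9$. Let $B$ be the coordinate ring of $\Sigma_r(V)$, and let $J\subset B$ be the ideal of $\sigma_r(V)$. If $S_\lambda V$ occurs in $J$, then $\lambda_r\le r-7$.
\end{prop}

\begin{proof}
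Put $S=S(V)$ and let $\fa$ be the ideal of $\Sub_{r-1}$. Proposition~\ref{prop:concise} gives $J=H^0_\fa(B)$. Restrict the resolution of $P(U^*\otimes V)$ to a complex $F$ over $S$, with terms $F_i=E_i\otimes S$ for $0\le i\le\binom r2$. Then $H_0(F)=B$, and the higher homology of $F$ is supported on $\Sub_{r-1}$ by (P1). One spectral sequence for local hypercohomology therefore gives $\HH^0_\fa(F)=J$. The other shows that every constituent of $J$ occurs in $E_i\otimes H^i_\fa(S)$ for some $i\le\binom r2$.

By (P2), the $\GL(V)$-weights of $E_i$ have coordinates at most $3(r-1)$. A highest weight in $E_i\otimes S_\mu V$ is the sum of $\mu$ and a weight of $E_i$. So it suffices to prove that
\begin{equation}\label{eq:mu}
\mu_r\le-(2r+4)\quad\text{for every $S_\mu V$ in $H^i_\fa(S)$ with $i\le\tbinom r2$.}
\end{equation}

Set $T^\circ=T(V)\setminus\Sub_{r-2}$ and $Z=\Sub_{r-1}\cap T^\circ$. By \eqref{eq:sub}, $\Sub_{r-2}$ has codimension $4r+1$, which exceeds $\binom r2$ because $r\le9$. Hence $H^i_\fa(S)$ injects into $H^i_Z(T^\circ,\Osh)$ in our range. The map $\pi\colon Z\to\PP(V)$, $x\mapsto\ker\psi_{0,x}$, is a homogeneous fiber bundle. Its fiber over $[v_0]$ is the concise locus in $T(V/v_0)$, so $Z$ is smooth. Let $\cN$ be its normal bundle. The only nonzero local cohomology sheaf of $\Osh$ along $Z$ has an exhaustive filtration with quotients $\det\cN\otimes S^j\cN$, for $j\ge0$. Thus $S_\mu V$ occurs in the cohomology of one of these bundles.

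Let $\CC^*$ act on $V$ with weight $1$ on $v_0$ and weight $0$ on a complement. It fixes $\pi^{-1}[v_0]$ pointwise. Its nonzero weights on $T(V)$ are $-1$, with multiplicity $3(r-1)$, and $-2$, with multiplicity $3$. At a point of the fiber, the tangent space of $Z$ consists of the whole weight zero space and $r-1$ directions of weight $-1$. So all weights on $\det\cN\otimes S^j\cN$ along the fiber are at most $-2(r-1)-6=-(2r+4)$.

It follows that the higher direct images of these bundles under $\pi$ are filtered by irreducible homogeneous bundles $S_\eta(V/\Osh(-1))\otimes\Osh(-1)^{\otimes m}$ with $m\le-(2r+4)$. By Bott's theorem \cite[\S4.1]{weyman}, if $S_\mu V$ occurs in the cohomology of such a bundle, then $\mu+(r-1,\dots,1,0)$ is the decreasing rearrangement of $(\eta,m)+(r-1,\dots,1,0)$. In particular $\mu_r\le m$, which proves \eqref{eq:mu}.
\end{proof}

\section{The Pfaffian locus for $n=r-1$}\label{sec:r-1}

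Throughout this section, $7\le r\le9$ and $\dim V=r-1$. We set
\[
\delta=r-7,\qquad N=U^*\otimes V,\qquad L=S^2U^*\otimes V,\qquad \tV=V\oplus\CC v_0.
\]
Let $R$ be the coordinate ring of $\Sigma_r(V)$, and let $\Omega\subset\Sigma_r(V)$ be the open subscheme where $\kappa_0=r-1$ and $\kappa_1=2r$.

\begin{lemma}\label{lem:R}
The ring $R$ is a Cohen--Macaulay domain of dimension $r^2+2r-6$. In $\Sigma_r(V)$, the complement of $\Omega$ has codimension at least $5$, and the locus $\kappa_0\le r-3$ has codimension at least $18$. The variety $\sigma_r(V)$ meets $\Omega$.
\end{lemma}

\begin{proof}
By (P1), every component has dimension at least $3\binom r2-\binom{r-3}2=r^2+2r-6$. Proposition~\ref{prop:concise} shows that the concise locus is integral of this dimension, and that its subset $\kappa_1<2r$ has dimension $r^2-1$. Applied to the quotients of $V$ by lines, it shows that the locus $\kappa_0=r-2$ has dimension
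\[
(r-2)+3\binom{r-1}2-\binom{r-6}2=(r^2+2r-6)-(14-r).
\]
For $r=7,8,9$, the variety $\Sub_{r-3}$ has dimension $38,55,75$ by \eqref{eq:sub}, while $r^2+2r-6=57,74,93$. Together with (P1), this proves everything but the last claim.

Take $x=\sum_{i=1}^rp_i\otimes w_i^2$, where the $p_i$ span $U^*$ and the only relation among the $w_i$ is $\sum w_i=0$. The skew form of the $i$th summand has image $p_i^\perp\otimes w_i$. These planes are independent, because $\sum u_i\otimes w_i=0$ with $u_i\in p_i^\perp$ forces the $u_i$ to be equal, hence zero. So $\psi_{1,x}$ has image $\bigoplus p_i^\perp\otimes w_i$, and $x\in\Omega$.
\end{proof}

On $\Omega$, the quotient $\cW=(N\otimes\Osh)/\ker\psi_1$ is a vector bundle of rank $2r$ with a symplectic form $\omega$. Let $\alpha\colon N\otimes\Osh\to\cW$ be the projection. Regarding elements of $U\otimes\cW$ as maps $\beta\colon U^*\to\cW$, we define
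\begin{equation}\label{eq:monad}
V\otimes\Osh\xrightarrow{\ a\ }U\otimes\cW\xrightarrow{\ b\ }L^*\otimes\Osh
\end{equation}
by
\[
a(v)(p)=\alpha(p\otimes v),\qquad b(\beta)(p^2\otimes v)=\omega\big(\beta(p),\alpha(p\otimes v)\big).
\]
We have $ba=0$ because each $p\otimes V$ is isotropic, and $a$ is injective on fibers by conciseness. Thus $\cE=\coker a$ is a vector bundle of rank $g=5r+1$ with trivial determinant, and $b$ induces a map $\cE\to L^*\otimes\Osh$. Note that $\dim L=g+\delta$. Let
\[
\cH=\coker(b^*\colon L\otimes\Osh\to\cE^*),
\]
and let $D\subseteq\Omega$ be the subscheme defined by the maximal minors of $b^*$.

For a representation $Y$ of $\Sp(W)$, put
\[
M(Y)=(\CC[\Hom(N,W)]\otimes Y)^{\Sp(W)}\otimes_{P(N)}R.
\]
Over the forms of rank $2r$, the quotient map of (P3) is a principal $\Sp(W)$-bundle. So $M(Y)$ restricts on $\Omega$ to the bundle $Y(\cW)$ associated with $Y$ and $\cW$.

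\begin{lemma}\label{lem:cohomology}
\begin{enumerate}
\item For $Y$ as in {\rm(P4)}, we have $H^0(\Omega,Y(\cW))=M(Y)$, and $H^i(\Omega,Y(\cW))=0$ for $i=1,2,3$.
\item We have $H^i(\Omega,S^j\cE)=0$ for $i=1,2$ and $j=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\dim N-2r=r-3\ge4$, so (P4) applies. By Lemma~\ref{lem:R}, the linear forms cutting out $R$ are part of a homogeneous system of parameters of $P(N)$. Hence $M(Y)$ is a maximal Cohen--Macaulay $R$-module. If $\fb\subset R$ is the ideal of the complement of $\Omega$, then $H^i_\fb(M(Y))=0$ for $i\le4$. This proves (1), and (2) follows at once for $j\le1$.

For $j=2$, use the exact sequence
\[
0\to\bw2V\otimes\Osh\to V\otimes U\otimes\cW\to S^2(U\otimes\cW)\to S^2\cE\to0.
\]
By (1), $H^1(S^2\cE)=0$, and $H^2(S^2\cE)$ embeds in the kernel of the first arrow on $H^4$. Compose this arrow with the inclusion $\cW\subset N^*\otimes\Osh$ induced by $\psi_1$. The result is the restriction of a map of free modules
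\[
f\colon\bw2V\otimes R\to V\otimes U\otimes N^*\otimes R,\qquad
v\wedge v'\mapsto v\otimes\psi_0(v')-v'\otimes\psi_0(v),
\]
where $U^*\otimes V^*=\bw2U\otimes V^*$ is viewed inside $U\otimes N^*$. The kernel of $f$ at a point $x$ is $\bw2\ker\psi_{0,x}$. So $Q=\coker f^*$ is supported on the locus $\kappa_0\le r-3$. The kernel of the map induced by $f$ on $H^4(\Omega,-)=H^5_\fb(-)$ is
\[
\Hom_R(Q,H^5_\fb(R))=\Ext^5_R(Q,R),
\]
where the equality holds because $Q$ is $\fb$-torsion and $H^i_\fb(R)=0$ for $i<5$. This group vanishes, since the support of $Q$ has codimension at least $18$.
\end{proof}

The complex \eqref{eq:monad} describes the extensions of a tensor from $V$ to $\tV$. Let $B=\bigoplus_{j\ge0}B_j$ be the coordinate ring of $\Sigma_r(\tV)$, graded by the weight of $v_0$. A linear map $U^*\otimes\tV\to W$ is a pair $(\alpha,\beta)\in\Hom(N,W)\oplus(U\otimes W)$. By (P3), $B$ is the ring of $\Sp(W)$-invariant functions of $(\alpha,\beta)$, modulo the conditions that each $p\otimes\tV$ be isotropic. The conditions of weight $0$ define $R$, and the others are the coordinates of $b(\beta)$. Therefore $B_0=R$ and
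\begin{equation}\label{eq:Bj}
B_j=M_j/L\cdot M_{j-1},\qquad\text{where }M_j=M\big(S^j(U\otimes W)^*\big).
\end{equation}
In particular, the part of $\Sigma_r(\tV)$ over $\Omega$ is the subscheme $b(\beta)=0$ of the total space of $U\otimes\cW$. Since $\alpha$ is surjective there, a vector $v+tv_0$ lies in the common kernel of the extended tensor exactly when $a(v)+t\beta=0$. So the extension is concise if and only if $\beta\notin a(V)$.

\begin{lemma}\label{lem:D}
The scheme $D$ is integral, has codimension $\delta+1$ in $\Omega$, and equals $\sigma_r(V)\cap\Omega$. Near its generic point, $\cH\cong\Osh_D$.
\end{lemma}

\begin{proof}
Let $\widetilde D=\Proj S^\bullet\cH$ be the scheme of lines in $\cE$ killed by $b$. By the preceding discussion, the concise part of $\Sigma_r(\tV)$ over $\Omega$ is a locally trivial bundle over $\widetilde D$ with fiber $V\times\CC^*$. By Proposition~\ref{prop:concise} and Lemma~\ref{lem:R}, it is also a nonempty open subscheme of $\sigma_r(\tV)$, which has dimension $r^2+2r$. Hence $\widetilde D$ is integral, of dimension $r^2+r=\dim\Omega-(\delta+1)$. Restriction maps $\sigma_r(\tV)$ onto $\sigma_r(V)$, so the image $D$ of $\widetilde D$ is dense in $\sigma_r(V)$.

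As a determinantal scheme, $D$ has codimension at most $\delta+1$. So equality holds, $D$ is Cohen--Macaulay, and the general fiber of $\widetilde D\to D$, which is a projective space, is a point. Near the generic point of $D$, the sheaf $\cH$ is therefore cyclic. There $\cH\cong\Osh_D$ and $\widetilde D\cong D$. Thus $D$ is generically reduced, hence reduced.
\end{proof}

Put $\cH_0=\Osh_D$ and $\cH_j=S^j\cH$ for $j\ge1$. Since $D$ has the expected codimension, \cite[Thm.~A2.10]{eis} provides, for $0\le j\le\delta$, a resolution $\cC^j$ of $\cH_j$ of length $\delta+1$, with terms
\begin{equation}\label{eq:EN}
\cC^j_i=\begin{cases}
\bw iL\otimes S^{j-i}\cE^*&\text{for }0\le i\le j,\\
\bw{g+i-1}L\otimes S^{i-j-1}\cE&\text{for }j<i\le\delta+1.
\end{cases}
\end{equation}
Here we have trivialized $\det\cE$. The map $\cC^j_1\to\cC^j_0$ is $\bw gb^*$ for $j=0$, and is multiplication by $b^*(L)$ for $j\ge1$. The length of the resolution shows that $\cH_j$ is Cohen--Macaulay, so its only associated point is the generic point of $D$.

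\begin{lemma}\label{lem:sections}
For $0\le j\le\delta$, the sequence $H^0(\Omega,\cC^j_1)\to H^0(\Omega,\cC^j_0)\to H^0(\Omega,\cH_j)$ is exact.
\end{lemma}

\begin{proof}
Since $\delta\le2$, it suffices that $H^1(\cC^j_2)=H^2(\cC^j_3)=0$. By \eqref{eq:EN}, these two terms are sums of copies of $\Osh$, $\cE$ and $S^2\cE$. Now apply Lemma~\ref{lem:cohomology}.
\end{proof}

\begin{prop}\label{prop:r-1}
The ideal $J_0\subset R$ of $\sigma_r(V)$ is generated by the Pfaffians of size $4r+2$ of the forms $\varphi_{q,x}$. Its space of minimal generators is isomorphic to $\bw\delta(S^2U\otimes V^*)$ as a representation of $\SL(U)\times\SL(V)$.
\end{prop}

\begin{proof}
We have $R=H^0(\Omega,\Osh)$. By Lemmas~\ref{lem:D} and~\ref{lem:sections}, the map $\bw gb^*$ thus gives a surjection
\[
\Delta\colon\bw gL\otimes R\longrightarrow J_0.
\]

Fix $q$. Identify $(U\otimes\cW)^*$ with $U^*\otimes\cW$, and give it the symplectic form $q\otimes\omega$. Then $b^*(p^2\otimes v)=p\otimes\alpha(p\otimes v)$, so the pullback of $q\otimes\omega$ under $b^*$ is $\varphi_{q,x}$. The isomorphism $U\cong U^*$ defined by $q$ carries $a(v)$ to $b^*(\check q\otimes v)$. Hence $b^*(\check q\otimes V)$ is a subbundle of $\cE^*$ of rank $r-1$, and its orthogonal complement in $U^*\otimes\cW$ is $\cE^*$. The quotient $\cE^*/b^*(\check q\otimes V)$ is therefore symplectic of rank $4r+2$, and $\varphi_{q,x}$ is pulled back from it.

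It follows that the Pfaffian of $\varphi_{q,x}$ on vectors $\ell_1,\dots,\ell_{4r+2}\in L$ is the determinant of their images in this quotient. Up to a unit of $R$, it equals
\[
\Delta\big((\check q\otimes v_1)\wedge\dots\wedge(\check q\otimes v_{r-1})\wedge\ell_1\wedge\dots\wedge\ell_{4r+2}\big),
\]
where the $v_i$ form a basis of $V$. Under $\bw gL\cong\bw\delta L^*$, these arguments of $\Delta$ span $\bw\delta(H\otimes V^*)$, where $H=\check q^\perp\subset S^2U$. The hyperplanes $\check q^\perp$ are dense among all hyperplanes, so the sum over all $q$ contains $\bw\delta(H\otimes V^*)$ for every hyperplane $H$. Any $\delta\le2$ elements of $S^2U$ lie in a hyperplane, so this sum is all of $\bw\delta L^*$. Thus the Pfaffians generate $J_0$.

It remains to see that $\Delta$ is a minimal set of generators. For $\delta=0$ it is injective. Otherwise its kernel is the image of $H^0(\cC^0_2)=\bw{g+1}L\otimes H^0(\cE)$ under contraction with $b$, because $H^1(\cC^0_3)=0$. By Lemma~\ref{lem:cohomology} and (P3), the module $H^0(\cE)$ is generated by the sections $u\otimes\alpha(\nu)$ with $u\in U$ and $\nu\in N$. Their images under $b$ have entries that are linear in $x$. So every relation has coefficients of positive degree.
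\end{proof}

\section{Secant varieties of $\PP^2\times\PP^{n-1}$ for $r\le9$}\label{sec:main}

The following statement contains Theorem~\ref{thm:intro}. Exponents in partitions indicate repeated parts.

\begin{thm}\label{thm:main}
For $r\le9$ and any $V$, the ideal of $\sigma_r(V)$ is $I_r(V)$. The $S(V)$-module $I_r(V)/I^\kappa_r(V)$ is zero for $r\le6$. For $r\ge7$, it is minimally generated by the following representation in degree $2r+1$:
\begin{align*}
r=7:&\quad S_{5,5,5}U\otimes S_{5^6}V,\\
r=8:&\quad S_{7,5,5}U\otimes S_{5^6,4}V,\\
r=9:&\quad \big((S_{9,5,5}U\oplus S_{7,7,5}U)\otimes S_{5^6,4,4}V\big)\oplus\big(S_{8,6,5}U\otimes S_{5^7,3}V\big).
\end{align*}
\end{thm}

\begin{proof}
For $r\le5$, this follows from \cite[Thm.~1.1]{ceo} and Lemma~\ref{lem:vanish}. Let $6\le r\le9$.

We first reduce to $n=r$. The ideals $I^\kappa_r(V)\subseteq I_r(V)\subseteq I(\sigma_r(V))$ are subfunctors of the polynomial functor $V\mapsto S(V)$. So the multiplicity of $S_\lambda V$ in each is independent of $V$, provided that $\lambda$ has at most $\dim V$ parts. The modules $S_\lambda V\subset S(V)$ with more than $r$ parts vanish on $\Sub_r$, and the ideal of $\Sub_r$ is generated by the minors of size $r+1$ of $\psi_{0,x}$ \cite[Prop.~4.3]{ceo}. These modules therefore lie in all three ideals, and it suffices to compare the ideals for a space $\tV$ of dimension $r$.

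Let $B=S(\tV)/I_r^\kappa(\tV)$ be the coordinate ring of $\Sigma_r(\tV)$, and let $J\subset B$ be the ideal of $\sigma_r(\tV)$. For $r=6$, Proposition~\ref{prop:weights} gives $J=0$. For $r\ge7$, adopt the notation of \S\ref{sec:r-1}, and order a basis of $\tV=V\oplus\CC v_0$ so that $v_0$ comes last. Let $f\in J$ be a highest weight vector for $\GL(\tV)$, of weight $\lambda$. Then $f\in B_j$ with $j=\lambda_r$, and $j\le\delta$ by Proposition~\ref{prop:weights}.

Suppose that $j\ge1$. Lift $f$ to a $\GL(\tV)$-highest weight vector in $P(U^*\otimes\tV)$, and let $\hat f$ be its image in $M_j$. Since $j\le2$, Lemma~\ref{lem:cohomology} gives
\[
M_j=H^0\big(\Omega,S^j(U\otimes\cW)^*\big),
\]
and likewise for $M_{j-1}$. A highest weight vector is fixed by the substitutions $v_0\mapsto v_0+v$ with $v\in V$, and these translate $\beta$ by $a(v)$. Hence $\hat f$ is a section of $S^j\cE^*$. As $f$ vanishes on $\sigma_r(\tV)$, the form $\hat f$ vanishes on every line in $\cE$ killed by $b$. By Lemma~\ref{lem:D}, its image in $\cH_j$ is zero at the generic point of $D$. This is the only associated point of $\cH_j$, so the image is zero. Lemma~\ref{lem:sections} now yields
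\[
\hat f\in L\cdot H^0(\Omega,S^{j-1}\cE^*)\subseteq L\cdot M_{j-1}.
\]
By \eqref{eq:Bj}, this means that $f=0$, a contradiction.

So all highest weight vectors of $J$ lie in $J\cap B_0=J_0$. By Proposition~\ref{prop:r-1}, they belong to the $\GL(\tV)$-stable ideal $I_r(\tV)B$. Hence $J=I_r(\tV)B$, which is the first claim.

We have also shown that the constituents of the functor $I_r/I_r^\kappa$ have at most $r-1$ parts. Its minimal generators can therefore be read off from Proposition~\ref{prop:r-1}. Their degree $2r+1=15+2\delta$ fixes the determinant twists, so for $\dim V=r-1$ they form
\[
\bw\delta(S^2U\otimes V^*)\otimes(\det U)^5\otimes(\det V)^5.
\]
The list follows from the Cauchy formula, with $S^2(S^2U)=S_4U\oplus S_{2,2}U$ and $\bw2(S^2U)=S_{3,1}U$. Each partition for $V$ in the list has exactly $r-1$ parts, which gives the last sentence of Theorem~\ref{thm:intro}.
\end{proof}

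This extends the partially symmetric version of Comon's conjecture for border rank, obtained in \cite[Rmk.~5.5]{ceo} for $r\le5$.

\begin{cor}
If $x\in U^*\otimes S^2V^*$ has border rank at most $9$ in $U^*\otimes V^*\otimes V^*$, then its border rank equals its partially symmetric border rank. For $n\le7$, the two agree for every $x$.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:vanish} and Theorem~\ref{thm:main}. The second follows because $\sigma_{10}(V)=T(V)$ for $n\le7$, by the remark after \cite[Thm.~4.1]{ott}.
\end{proof}

\section{Linear flattenings for $r\ge10$}\label{sec:barrier}

Fix $r\ge10$. Partially symmetric border rank does not change when $V^*$ is enlarged, and a linear flattening restricts to a linear flattening. So it suffices to prove Theorem~\ref{thm:barrier} for $n=r-2$.

Let $C\subset\PP(U^*)$ be a smooth quartic. It has genus $3$, and $\Osh_C(1)$ is its canonical bundle. Choose a line bundle $\cL$ of degree $r$ on $C$ with
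\begin{equation}\label{eq:nonspecial}
H^1(\cL(-2))=0.
\end{equation}
This is possible exactly because $r-8\ge2$. Put $V=H^0(\cL)$, which has dimension $r-2$. Then $\cL$ embeds $C$ in $X=\PP(U^*)\times\PP(V^*)$, and $\Osh(1,2)$ restricts to $\cA=\cL^2(1)$, of degree $2r+4$. The map $U\otimes S^2V\to H^0(\cA)$ is surjective: $\cL$ is normally generated since $r\ge7$, and $U\otimes H^0(\cL^2)\to H^0(\cA)$ is onto by Castelnuovo's lemma since $H^1(\cL^2(-1))=0$ \cite{mum}. So the linear span of $C$ in $T(V)$ is
\[
\langle C\rangle=H^0(\cA)^*,\qquad\dim\langle C\rangle=2r+2.
\]

\begin{lemma}\label{lem:HN}
Every $x\in\langle C\rangle$ satisfies $\rank\Phi(x)\le r\rho(\Phi)$ for every linear flattening $\Phi$.
\end{lemma}

\begin{proof}
We first note that a bundle on $C$ whose Harder--Narasimhan slopes are at most $r+2$ has $h^0\le r\cdot\rank$. It suffices to check this for a semistable bundle of slope $\mu\le r+2$. If $\mu>4$, then $h^1=0$ and $h^0=(\mu-2)\rank$. If $\mu\le4$, twisting by an effective divisor reduces us to the case $4<\mu\le5$.

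View $\Phi(x)$ as a bilinear form on $F\times F'$, for vector spaces $F$ and $F'$. Along $C$, the flattening is a map $F\otimes\Osh_C\to F'^*\otimes\cA$, whose image $\cI$ is a vector bundle of rank at most $\rho(\Phi)$. For $x\in H^0(\cA)^*$, the form $\Phi(x)$ is pulled back from the pairing
\[
H^0(\cI)\times H^0(\cI^*\otimes\cA)\longrightarrow H^0(\cA)\xrightarrow{\ x\ }\CC.
\]
Let $\cI_+\subseteq\cI$ be the part of the Harder--Narasimhan filtration with slopes greater than $r+2$, and let $\cI_-=\cI/\cI_+$. The subspaces $H^0(\cI_+)$ and $H^0(\cI_-^*\otimes\cA)$ are orthogonal. The rank of the pairing is at most the sum of their codimensions, hence at most
\[
h^0(\cI_-)+h^0(\cI_+^*\otimes\cA).
\]
Both bundles have slopes at most $r+2$, so this sum is at most $r\cdot\rank\cI$.
\end{proof}

It remains to show that a general point of $\langle C\rangle$ is not in $\sigma_r(V)$. Let $\cQ=(U^*\otimes\Osh)/\Osh(-1)$ on $\PP(U^*)$, and consider the evaluation map
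\[
\mathrm{ev}\colon U^*\otimes V\otimes\Osh_X\to\cQ\boxtimes\Osh(1).
\]
Its kernel at a point $z\in X$ is the kernel of $\psi_{1,z}$. By the Euler sequence, the elements of $U^*\otimes V$ that evaluate to zero along $C$ form the space $K=H^0(\cL(-1))$. It has dimension $r-6$, and so codimension $2r$.

\begin{lemma}\label{lem:kernel}
For general $x\in\langle C\rangle$, the kernel of $\psi_{1,x}$ is $K$. The common zero scheme of the sections $\mathrm{ev}(K)$ on $X$ is $C$.
\end{lemma}

\begin{proof}
By linearity, $K\subseteq\ker\psi_{1,x}$ for all $x\in\langle C\rangle$, so we need just one $x$ with $\kappa_1(x)=2r$. Let $Z$ be a general effective divisor of degree $r$ on $C$. Then $\eta=\cL(-Z)$ is a general line bundle of degree $0$, and $H^0(\eta(1))$ is a base point free pencil. Since $\cQ\cong\cQ^*(1)$, the base point free pencil trick gives
\[
H^0(\cQ\otimes\eta)=\ker\big(U\otimes H^0(\eta(1))\to H^0(\eta(2))\big)=H^0(\eta^{-1})=0.
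\]
So the evaluation $U^*\otimes V\to H^0(\cQ\otimes\cL|_Z)\cong\CC^{2r}$ has kernel $K$ and is surjective. The images of the $r$ forms $\psi_{1,z}$, for $z\in Z$, are therefore independent, and the sum of these forms has rank $2r$.

The zero scheme in question is $\Proj S^\bullet$ of the cokernel of $K\otimes\cQ^*\to V\otimes\Osh$ on $\PP(U^*)$. On $\PP(U^*)\times C$, the Koszul complex of the graph $\Gamma$ of the inclusion gives
\[
0\to\Osh(-1)\boxtimes\cL(-2)\to\cQ^*\boxtimes\cL(-1)\to\Osh\boxtimes\cL\to\cL|_\Gamma\to0.
\]
By \eqref{eq:nonspecial}, this sequence stays exact when pushed forward to $\PP(U^*)$. Hence the cokernel is $\cL$, and the zero scheme is $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Suppose that $x\in\langle C\rangle$ has $\ker\psi_{1,x}=K$ and lies in $\sigma_r(V)$. Then $x=x_0$ for a family $x_t$ over a smooth curve, where for $t\ne0$ the tensor $x_t$ is a sum of $r$ tensors $z_i(t)$ in the cone over $X$. After a finite base change and shrinking, we may assume that the $z_i(t)$ are regular for $t\neq0$ and that $\kappa_1(x_t)=2r$ for all $t$. The kernels $K_t$ of $\psi_{1,x_t}$ then form a vector bundle with $K_0=K$.

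For $t\ne0$, the ranks of the $r$ summands of $\psi_{1,x_t}$ add up. So the points $[z_i(t)]$ are distinct, and $\mathrm{ev}(K_t)$ vanishes on the set $Z_t$ that they form. Hence $\mathrm{ev}(K)$ vanishes on the flat limit $Z_0$. By Lemma~\ref{lem:kernel}, $Z_0$ is a divisor of degree $r$ on $C$. It imposes independent conditions on $H^0(\cA)$, because $\deg\cA(-Z_0)=r+4>4$, and hence on $U\otimes S^2V$. The spans of the $Z_t$ therefore converge to the span of $Z_0$, and $x\in\langle Z_0\rangle$.

The spans of the effective divisors of degree $r$ on $C$ sweep out a set of dimension at most $2r$, whereas $\dim\langle C\rangle=2r+2$. So a general $x\in\langle C\rangle$ does not lie in $\sigma_r(V)$. By Lemma~\ref{lem:HN}, it satisfies the rank condition of every linear flattening.
\end{proof}

\end{document}
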